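\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbb H}
\newcommand{\bD}{\mathbf D}
\newcommand{\bz}{\mathbf z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
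\newcommand{\val}{\mathrm v}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\Iin}{I^{\mathrm{in}}}
\newcommand{\Iout}{I^{\mathrm{out}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\diag}{diag}

\title[Supersingular ranks in Kummer towers]{Mordell--Weil ranks of supersingular elliptic curves in false Tate curve extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve and $p$ an odd prime of good reduction with $a_p=0$. Let $m>1$ be a $p$-th-power-free integer that is not a $p$-th power in $\Q_p$. We prove that the $p^\infty$-Selmer corank of $E$, and hence its Mordell--Weil rank, is $O(n)$ over $\Q(m^{1/p^n})$ and $O(p^n)$ over $\Q(\mu_{p^n},m^{1/p^n})$. These bounds are unconditional and have the best possible order. The proof continues an analytic matrix along an Artin--Schreier curve, from the self-dual Artin representations of the tower to a Coleman map with mixed signs, and then shows that this Coleman map is non-degenerate.
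\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve, and let $p$ be an odd prime of good reduction with $a_p(E)=0$. For $p\ge5$, this says exactly that $E$ is supersingular at $p$. Let $m>1$ be a $p$-th-power-free integer that is not a $p$-th power in $\Q_p$. The last condition means that $m^{p-1}\not\equiv1\bmod p^2$, so multiples of $p$ are allowed. These hypotheses are in force throughout. Put
\[
K_n=\Q(\mu_{p^n}),\qquad L_n=\Q(m^{1/p^n}),\qquad F_n=K_nL_n.
\]
The union $F_\infty$ of the $F_n$ is called the false Tate curve extension. For a number field $F$, let $\rk_p(F)$ be the $\Z_p$-corank of $\mathrm{Sel}_{p^\infty}(E/F)$. It is an upper bound for the rank of $E(F)$.

By theorems of Kato \cite{Ka} and Rohrlich \cite{Ro}, $\rk_p(K_n)$ is bounded. The tower $F_\infty$ is the simplest non-abelian setting for the same question. For curves with good \emph{ordinary} reduction at $p$, Hachimori and Venjakob \cite[Corollary 2.9]{HV} proved that the rank over $F_n$ is $O(p^n)$, which implies that the rank over $L_n$ is $O(n)$. They showed that the dual Selmer group over $F_\infty$ is a torsion module over the Iwasawa algebra, so that a theorem of Harris \cite{Ha} applies. Finer results in the ordinary case, under further hypotheses, are in \cite{CFKS,DT,DL,HL}.

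At a supersingular prime the dual Selmer group is not torsion, and this method gives only bounds proportional to the degree. In abelian towers one can use the plus and minus theory of Kobayashi \cite{Ko} and Pollack \cite{Po} instead; see \cite{LS} for $\Z_p^2$-extensions. Lei and Zerbes \cite{LZ} defined signed Selmer groups over general $p$-adic Lie extensions containing $K_\infty$. Their local conditions are described by points only above a cyclotomic level that depends on the base field, so they do not directly control the layers $L_n$. Hung and Lim \cite{HL} ask for rank bounds in $p$-adic Lie extensions at non-ordinary primes, and treat $\Z_p^2$-extensions.

We show here that the ordinary bounds remain true at supersingular primes.

\begin{lthm}[Theorem~\ref{thm:main}]\label{thmA}
We have $\rk_p(L_n)=O(n)$ and $\rk_p(F_n)=O(p^n)$. In particular,
\[
\operatorname{rank}E\big(\Q(m^{1/p^n})\big)=O(n),\qquad
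\operatorname{rank}E\big(\Q(\mu_{p^n},m^{1/p^n})\big)=O(p^n).
\]
\end{lthm}

Nothing is assumed about $\mu$-invariants, Tate--Shafarevich groups, $L$-values or the image of Galois. Theorem~\ref{thmA} follows from an estimate that is uniform in the cyclotomic direction.

\begin{lthm}[Theorem~\ref{thm:uniform}]\label{thmB}
There are constants $C$ and $n_0$ such that, for all $n\ge n_0$ and all $r\geq1$,
\[
\rk_p(K_rL_n)-\rk_p(K_rL_{n-1})\le Cp^n.
\]
\end{lthm}

\begin{example}
Take $E=X_0(11)$, $p=19$ and $m=2$. The root number of $E/L_n$ is $\left(\frac{-11}{19}\right)^n=(-1)^n$. By \cite[Theorem 1.4 and Proposition 4.13]{DD}, the parity of $\rk_p(L_n)$ changes at every step. Hence $\rk_p(L_n)\ge n$ and $\rk_p(F_n)\ge p^n-1$. Neither order of growth in Theorem~\ref{thmA} can therefore be lowered for Selmer coranks.
\end{example}

\begin{remark}\leavevmode
\begin{enumerate}
\item The constants depend on $E$, $p$ and $m$, and are not made explicit.
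\item The proof does not cover $p=3$ with $a_3=\pm3$, or integers $m$ that are $p$-th powers in $\Q_p$.
\end{enumerate}
\end{remark}

The main difficulty is to exclude growth proportional to the degree. There is a Coleman map $\Col_{\underline\ep}$ over $F_\infty$ for each vector $\underline\ep$ of $p-1$ signs. The two constant vectors extend Kobayashi's maps, and they control twists by highly ramified cyclotomic characters. The self-dual Artin representations that govern $L_n$ lie in a different region. When we continue analytically from that region to the cyclotomic one, exactly one of the $p-1$ signs changes. At the cyclotomic level, the resulting determinant has the shape
\[
\prod_\eta L_p^+(E,\eta)\cdot\sum_\eta\frac{L_p^-(E,\eta)}{L_p^+(E,\eta)},
\]
or the same with the signs exchanged, where $\eta$ runs over the characters of $\Gal(K_1/\Q)$. Rohrlich's theorem does not show that this sum is nonzero. We prove that the determinant is nonzero once the Kummer variable is included.

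\begin{lthm}[Theorem~\ref{thm:mixed}]\label{thmC}
Let $z_\eta$ be Iwasawa cohomology classes over $F_\infty$ lifting nonzero multiples of the $\eta$-components of Kato's class, as in Lemma~\ref{lem:global}. If $\ep_2=\dots=\ep_{p-1}$, then the $p-1$ elements $\Col_{\underline\ep}(z_\eta)$ are linearly independent over the ring $\widehat\Lambda$ of \S\ref{sec:col}, a completed localization of the Iwasawa algebra.
\end{lthm}

Several ingredients come from earlier work. The description of signed Coleman maps by $(\vp,\Gamma)$-modules is due to Lei, Loeffler and Zerbes \cite{LLZ,LZ}. The overconvergence argument in \S2 adapts that of Cherbonnier and Colmez \cite{CC98}. Pushing forward by Frobenius near a critical radius, as in \S4, is a standard device for $p$-adic differential equations \cite{Ke}. The non-commutative rings in \S\S3 and 5 are variants of those in \cite{SV,Za}.

\section{An explicit $(\vp,\Gamma)$-module for the Kummer tower}

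\subsection{Preliminaries}
Identify $\Gal(K_\infty/\Q)=\Delta\times\Gamma$ with $\mu_{p-1}\times(1+p\Z_p)$ by the cyclotomic character $\chi$. Let $\gamma=1+p$, $\omega=\chi|_\Delta$, $K=K_1$ and $\Q_{p,n}=\Q_p(\mu_{p^n})$. The extension $\Q_p(m^{1/p})/\Q_p$ is not Galois, so $m$ is not a $p$-th power in $\Q_{p,\infty}$. Hence $\Gal(F_\infty/\Q)$ equals its decomposition group at $p$, and
\[
G:=\Gal(F_\infty/K)=H\rtimes\Gamma,\qquad H=\tau^{\Z_p}.
\]
Let $\AH$ be the Artin--Hasse exponential. We write $\W=\Z_p\lb H\rb=\Z_p\lb Y\rb$, where $\tau=\AH(Y)$. The group $\Z_p^\times$ acts on this ring by $\tau\mapsto\tau^a$, and $\gamma(Y)/Y\in1+(p,Y^{p-1})$. If $c$ is the Kummer cocycle of $m$, then $\W$ is a $G_\Q$-module by
\[
\sigma\cdot f=\tau^{c(\sigma)}\sigma(f).
\]
Let $\Phi_n$ be the $p^n$-th cyclotomic polynomial. Put $\W_n=\W/\Phi_n(\tau)$ and $\rho_n=\W_n[1/p]$. Each $\rho_n$ is absolutely irreducible, and $\operatorname{Ind}_{L_n}^\Q1=\rho_0\oplus\dots\oplus\rho_n$.

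Let $\cO$ be the $p$-adic completion of $\Z_p((\pi))$, with its usual operators $\vp$, $\psi$ and action of $\Z_p^\times$. Let $\cE=\cO[1/p]$, let $\cE^\dagger$ be its overconvergent subfield, and let $\cR$ be the Robba ring. Let $\cR^+\subset\cR$ be the ring of analytic functions on the open unit disc, and $t=\log(1+\pi)$. Substituting $\gamma-1$ for $\pi$ gives the rings $\cE(\Gamma)$, $\cR(\Gamma)$ and so on. We write $\res(f)$ for the residue of $f\,d\pi/(1+\pi)$. On any $(\vp,\Gamma)$-module, and for $0\le i\le p-1$, put
\[
\psi_i=\psi\circ(1+\pi)^{-i},\qquad \Res_i=(1+\pi)^i\vp\psi_i,\qquad\gamma_i=(1+\pi)^i\gamma.
\]
Then $\sum_i\Res_i=1$ and $\psi_i\gamma=\gamma_i\psi_i$. On $\cO\lb Y\rb$, the operators $\vp$ and $\psi$ are $\W$-linear, while $\gamma$ moves both variables.

\begin{definition}
For $s>0$ and an integer $N\geq1$, the \emph{weight} of $f=\sum c_{ij}Y^i\pi^j$ is
\[
w_s(f)=\inf_{i,j}\big(N\ord_p(c_{ij})+i+sj\big).
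\]
Let $R_s$ be the ring of $f\in\cO\lb Y\rb$ such that $w_s(f)>-\infty$ for some $N$.
\end{definition}

We always take $N$ sufficiently large. If $f\in R_s$ is nonzero modulo $p$, then for large $N$ its weight is that of its reduction. The following facts are used repeatedly:
\begin{gather}
w_{s'}(f)\ge(s'/s)\,w_s(f)\qquad(s'\le s,\ f\in R_s),\label{eq:w1}\\
w_s((\gamma-1)f)\ge w_s(f)+(p-1)\min(1,s),\label{eq:w2}\\
R_{s/p}=\bigoplus_{i=0}^{p-1}(1+\pi)^i\vp(R_s),\qquad w_s(\psi_if)\ge w_{s/p}(f)-s.\label{eq:w3}
\end{gather}
The first is immediate. The second follows from the formula for $\gamma(Y)/Y$ and from $\gamma(\pi)/\pi\in1+(p,\pi^{p-1})$. For the third, $\vp(\pi)$ has leading term $\pi^p$ when $N$ is large. So the elements $\pi^i\vp(\pi)^j$, with $0\le i<p$ and $j\in\Z$, form an orthogonal basis for $w_{s/p}$.

\begin{lemma}\label{lem:psi}
Let $P$ be a square matrix over $R_{s/p}$ and $f$ a vector over $\cO\lb Y\rb$. If $f-\psi(Pf)$ has entries in $R_s$, then so does $f$.
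\end{lemma}
\begin{proof}
Work modulo $(p^k,Y^k)$, omitting the terms in this ideal from the definition of the weight. Then $w=w_s(f)$ is not $-\infty$. By \eqref{eq:w1} and \eqref{eq:w3}, we have $w\ge\min(-C,w/p-C)$, with $C>0$ independent of $k$. Hence $w\ge-2C$ for every $k$.
\end{proof}

\subsection{An overconvergent basis}
Define
\[
s_0=\begin{cases}1/2&\text{if }p\mid m,\\ p/2&\text{if }p\nmid m,\end{cases}
\qquad s_1=\min(1,s_0),\qquad M=Y^{2s_0}\pi^{-2}.
\]
Thus $w_{s_0}(M)=0$ and $ps_1>s_0$, and $w_{s_0}$ takes values in $\frac12\Z$. The $(\vp,\Gamma)$-module $D(\W)=\varprojlim D(\W/(p,Y)^k)$ is free of rank one over $\cO\lb Y\rb$.

\begin{proposition}\label{prop:basis}
There is a basis $\Omega$ of $D(\W)$, with $\vp\Omega=U\Omega$ and $\gamma\Omega=g\Omega$, such that the following hold.
\begin{enumerate}
\item $U=U_0U_1$, where $U_0\in R_{s_1}^\times$, $U_1\in R_{s_0/p}^\times$, and $U_1$ reduces modulo $p$ to a unit of $\F_p\lb\pi,\vp(M)\rb$.
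\item $w_{s_0}\big(g-1-\pi\nu(M)\big)>s_0$ for a series $\nu(M)=\sum_{r\ge0}c_rM^{p^r}$ with every $c_r\in\Z_p^\times$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: Frobenius modulo $p$.} If $p\mid m$, the ring of integers of $\Q_p(m^{1/p^n})$ is generated by a $p^n$-th root of a uniformizer of $\Q_p$. Otherwise it is generated by $m^{1/p^n}$, because $(x+m)^{p^n}-m$ is Eisenstein. The discriminant exponents are $(n+1)p^n-1$ and $np^n$ respectively. By the conductor-discriminant formula, the largest upper ramification break of $\rho_n$ is $j+\frac1{p-1}$, with $j=n$ and $j=n-1$ respectively.

This is not a break of $\Q_{p,\infty}/\Q_p$, whose Herbrand function sends it to $2p^j-1$. So the character $c\bmod p^{r+1}$ of the Galois group of the field of norms $\F_p((\pi))$ has largest break
\[
d_r=p^{r+1}/s_0-1.
\]

Choose a Witt vector $x=(x_r)$ over $\F_p((\pi))^{\rm sep}$ with $\sigma x=x-c(\sigma)$ for $\sigma\in G_{\Q_{p,\infty}}$. We may arrange that each component $h_r$ of $\vp(x)-x$ is integral or has a pole of order prime to $p$. The break formula for Artin--Schreier--Witt extensions \cite{Th} gives $d_r=\max_{j\le r}(-p^{r-j}\ord_\pi h_j)$. Since $d_r>pd_{r-1}$, we get $h_r=b_r\pi^{-d_r}+\cdots$ with $b_r\in\F_p^\times$.

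The map $(x_r)\mapsto\prod_r\AH(x_rY^{p^r})$ turns sums of Witt vectors into products and sends $1$ to $\tau$. Hence $\bar\Omega=\prod_r\AH(x_rY^{p^r})$ is a basis of $D(\W/p)$, and
\[
\bar U=\prod_{r\ge0}\AH(h_rY^{p^r}).
\]
Let $\bar U_0=1$ if $p\mid m$. Otherwise let $\bar U_0=\AH(h_0Y)$, a unit of $\F_p\lb\pi,Y/\pi\rb$. The remaining factors have $p^r\ge2s_0$, and they are units of $\F_p\lb\pi,\vp(M)\rb$.

\emph{Step 2: the action of $\gamma$ modulo $p$.} For $w_{s_0/p}$, the terms of least weight in $\bar U-1$ are the $b_r\pi^{-d_r}Y^{p^r}$, of weight $s_0/p$. We have $\gamma\pi=\pi+\pi^p+\pi^{p+1}$, and the variation of $Y$ contributes only terms of larger weight. Therefore
\begin{equation}\label{eq:F}
\frac{\vp(\bar g)}{\bar g}=\frac{\gamma\bar U}{\bar U}
=1-\sum_rd_rb_r\,\pi^{p-1-d_r}Y^{p^r}+(\text{terms with }w_{s_0/p}>s_0).
\end{equation}
Write this series as $\sum f_iY^i$, so that $\ord_\pi f_i\ge p(1-i/s_0)$ for $i\geq1$. Write $\bar g=1+\sum_{i\ge1}g_iY^i$. We claim that $\ord_\pi g_i\ge1-i/s_0$.

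The range $i<2s_0$ occurs only when $p\nmid m$. Modulo $Y^p$ we have $\sigma\bar\Omega/\bar\Omega=\exp(\beta_\sigma Y)$, where $\beta_\sigma=\chi(\sigma)\sigma x_0-x_0+c(\sigma)$. As $h_0$ has a simple pole, $(\vp-1)\beta_\sigma=\chi(\sigma)\sigma h_0-h_0$ is integral. Hence so is $\beta_\sigma$. The map $\sigma\mapsto\beta_\sigma(0)$ is a cocycle of $\Z_p^\times$ with values in $\F_p(1)$. It is a coboundary, so it vanishes at $\gamma$. Thus $g_i\in\pi\F_p\lb\pi\rb$ for $0<i<p$.

For $i\ge2s_0$, we argue by induction from
\[
\vp(g_i)-g_i=f_i+\sum_{0<k<i}g_kf_{i-k}.
\]
Each term of the last sum has order greater than the negative number $p(1-i/s_0)$. This proves the claim. It also shows that the coefficient of $\pi^{1-i/s_0}$ in $g_i$ equals that of $\pi^{p(1-i/s_0)}$ in $f_i$. Since $d_r\equiv-1\bmod p$ when $p^r\geq2s_0$, equation \eqref{eq:F} gives (2) modulo $p$, with $\nu(M)=\sum_{p^r\ge2s_0}b_rM^{p^r/(2s_0)}$.

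\emph{Step 3: lifting.} Lift $\bar U$ and $\bar g$ monomial by monomial to $U^\circ\in R_{s_0/p}^\times$ and $g^\circ\in R_{s_0}^\times$. For any lift $\Omega$ of $\bar\Omega$, write $U=U^\circ e^{pA}$ and $g=g^\circ e^{pB}$ with $A,B\in\cO\lb Y\rb$. The relation $\gamma(U)g=\vp(g)U$ gives
\begin{equation}\label{eq:AB}
(\gamma-1)A-(\vp-1)B\in R_{s_0/p}.
\end{equation}
Multiplying $\Omega$ by $e^{pC}$ adds $(1-\psi)C$ to $\psi A$. Since $\cO=(1-\psi)\cO\oplus\Z_p\pi^{-1}$, we may assume that $\psi A\in\pi^{-1}\W$.

Apply $\psi$ to \eqref{eq:AB}. Lemma~\ref{lem:psi} gives $B\in R_{s_0}$. Applying $\psi_i$ with $i\ne0$ then gives $(\gamma_i-1)\psi_iA\in R_{s_0}$. The operator $\gamma_i-1$ is bijective on $R_{s_0}$ by \eqref{eq:w2} and a geometric series, because $(p-1)s_1>s_0$. It is injective on $\cO\lb Y\rb$, because it raises orders on $\F_p((\pi))$ by exactly one. So $\psi_iA\in R_{s_0}$ for all $i$, and $A\in R_{s_0/p}$. Finally, take $U_0=1$ if $p\mid m$, and lift $\bar U_0$ to $\Z_p\lb\pi,Y/\pi\rb$ otherwise.
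\end{proof}

\subsection{The signed decomposition}
Let $T=T_pE$, $V=T[1/p]$ and $D=D_{\rm cris}(V)$. Then $\vp^2=-1/p$ on $D$. We index signs by $\ep\in\Z/2\Z$. Let $v_1$ span $\Fil^0D$, and put
\[
v_0=\vp v_1,\qquad\lambda_\ep=\prod_{r\ge1,\ r\equiv\ep\bmod2}\frac{\Phi_r(1+\pi)}p,\qquad n_\ep=\lambda_\ep v_\ep.
\]
For a suitable scaling, $n_0,n_1$ is a basis of the Wach module of $T$; see \cite[Appendix A]{Be03} and \cite[\S3.1]{LZ}. We have
\[
\vp n_1=n_0,\qquad\vp n_0=-\Phi_1(1+\pi)^{-1}n_1,\qquad\gamma\lambda_\ep/\lambda_\ep\in1+(p,\pi^{p-1})\Z_p\lb\pi\rb.
\]
Put $e_\ep=n_\ep\otimes\Omega$ and $\bD^\ep=\cO\lb Y\rb e_\ep$. Then
\[
\bD:=D(T\otimes\W)=\bD^0\oplus\bD^1.
\]
We write $f^\ep$ for the components of $f$. The summands are stable under $\Z_p^\times$, and they are exchanged by $\vp$ and by each $\psi_i$. We have $\gamma e_\ep=g_\ep e_\ep$, where from now on $g_\ep=g\cdot\gamma\lambda_\ep/\lambda_\ep$, and
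\begin{equation}\label{eq:g}
w_{s_0}\big(g_\ep-1-\pi\nu(M)\big)\ge s_0+\tfrac12.
\end{equation}
Let $\bD^\dagger=R_{s_0}e_0\oplus R_{s_0}e_1$. It is stable under the $\psi_i$. Fontaine's isomorphism \cite[Th\'eor\`eme II.1.3]{CC99} and Lemma~\ref{lem:psi} give
\[
H^1_{\rm Iw}(\Q_{p,\infty},T\otimes\W)=\bD^{\psi=1}\subset\bD^\dagger.
\]

\section{Coleman maps with mixed signs}

\subsection{Global classes}
We regard $F\in\cR^+$ as a distribution on $\Z_p$, by $F=\int(1+\pi)^x\,dF(x)$. For $f\in\cR$, put $\phi_f(x)=\res(f(1+\pi)^{-x})$. The map $f\mapsto\phi_f$ identifies $\cR/\cR^+$ with the locally analytic functions on $\Z_p$, and $\phi_{\psi f}(x)=\phi_f(px)$; see \cite{Co}.

Let $D'$ be a finite-dimensional $\vp$-module with no eigenvalue in $p^\Z$. Then
\begin{equation}\label{eq:plus}
(\cR\otimes D')^{\psi=1}\subset\cR^+\otimes D'.
\end{equation}
Indeed, a solution of $\phi(x)=\vp^{-1}\phi(px)$ has zero Taylor series at $0$, and therefore vanishes.

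Let $S$ be the set of primes dividing $pm$ or the conductor of $E$. Let $\HH^q$ be the Iwasawa cohomology of $T\otimes\W$ along $K_\infty/\Q$, with ramification restricted to $S$. By Shapiro's lemma, this is the Iwasawa cohomology of $T$ along $F_\infty/\Q$. It is a finitely generated module over the Noetherian domain $\Lambda=\Z_p\lb G\rb$, with a compatible action of $\Delta$. The letter $\eta$ always denotes a character of $\Delta$.

\begin{lemma}\label{lem:global}
The $\Lambda$-module $\HH^2$ is torsion. There are $\eta$-eigenvectors $z_\eta\in\HH^1$ with the following property. Let $F_\eta\in\cR^+\otimes D$ be the localization at $p$ of $z_\eta\bmod Y$. For a character $\kappa$ of $\Z_p^\times$, put
\[
\cL_0(\kappa)=\sum_\eta\int_{\Z_p^\times}\kappa\,dF_\eta.
\]
Then for all but finitely many $\kappa$ of finite order, $\cL_0(\kappa)$ is a nonzero multiple of $v_{r+1}$, where $p^r$ is the conductor of $\kappa$.
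\end{lemma}
\begin{proof}
The module $H_0(H,\HH^2)$ is the cyclotomic $H^2_{\rm Iw}$ of $T$. It is $\Z_p\lb\Gamma\rb$-torsion by \cite[Theorem 12.4]{Ka}. A finite free resolution shows that
\[
\operatorname{rank}_\Lambda\HH^2=\operatorname{rank}_{\Z_p\lb\Gamma\rb}H_0(H,\HH^2)-\operatorname{rank}_{\Z_p\lb\Gamma\rb}H_1(H,\HH^2).
\]
So all three ranks are zero. The cokernel of the map from $\HH^1$ to the cyclotomic $H^1_{\rm Iw}$ of $T$ is $H_1(H,\HH^2)$. Hence a nonzero $\Z_p\lb\Gamma\rb$-multiple of the $\eta$-component of Kato's class lifts to an eigenvector $z_\eta$.

For large $r$, the $v_r$-component of $\cL_0(\kappa)$ vanishes, because $\lambda_r$ vanishes at $\zeta_{p^r}-1$. By \cite[Th\'eor\`eme IV.2.1]{CC99}, $\vp^{-r}\cL_0(\kappa)$ is a nonzero multiple of the dual exponential of the specialization at $\kappa$. This is nonzero for almost all $\kappa$, by Kato's reciprocity law \cite[Theorem 12.5]{Ka} and Rohrlich's theorem \cite{Ro} that $L(E,\kappa,1)\neq0$ for almost all $\kappa$.
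\end{proof}

In particular, on each component of the space of characters, both coordinates of $\cL_0$ are nonzero analytic functions, and their ratio is not constant.

\subsection{The Coleman maps}\label{sec:col}
Let $\mathfrak m=(p,Y)$, a two-sided ideal of $\Lambda$. For large $r$, the element $\gamma^{p^r}-1$ is central in $\Lambda/\mathfrak m^k$. Invert it and pass to the limit over $k$ to obtain a ring $\widehat\Lambda$. This ring is $\mathfrak m$-adically complete. Its graded ring is a polynomial ring in two variables over $\F_p((\gamma-1))$. It is therefore a Noetherian domain, and it has a skew field of fractions.

For $i\ne0$, let $G$ act on $\bD^\ep$ with $\gamma$ acting as $\gamma_i$. On $\bD^\ep/\mathfrak m=\F_p((\pi))$, the operator $\gamma_i-1$ raises orders by exactly one. So the action extends to $\widehat\Lambda$, and $(\bD^\ep,\gamma_i)$ is free of rank one.

\begin{definition}
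For $\underline\ep\in(\Z/2\Z)^{p-1}$, define the $\Lambda$-linear map
\[
\Col_{\underline\ep}:\bD^{\psi=1}\to\mathbf M_{\underline\ep}=\bigoplus_{i=1}^{p-1}(\bD^{\ep_i+1},\gamma_i),\qquad z\mapsto\big(\psi_i(z^{\ep_i})\big)_i.
\]
\end{definition}

\begin{theorem}\label{thm:mixed}
Suppose that $\ep_2=\dots=\ep_{p-1}$.
\begin{enumerate}
\item The elements $\Col_{\underline\ep}(z_\eta)$ are linearly independent over $\widehat\Lambda$.
\item For $n\gg0$, the elements $\Col_{\underline\ep}(Y^az_\eta)$ with $0\le a<\deg\Phi_n$ form an $\cE(\Gamma)$-basis of $(\mathbf M_{\underline\ep}/\Phi_n(\tau))[1/p]$.
\end{enumerate}
\end{theorem}

We first deduce (2) from (1). By (1), each generator of $\mathbf M_{\underline\ep}/\sum\widehat\Lambda\Col_{\underline\ep}(z_\eta)$ is killed by some $p^af$, with $f\in\widehat\Lambda$ nonzero modulo $p$. Modulo $p$, the element $f$ is a unit times a power $Y^b$. In $\W_n$, the element $p$ is a unit times $Y^{\deg\Phi_n}$. So if $\deg\Phi_n>b$, then $f$ is invertible in $(\widehat\Lambda/\Phi_n(\tau))[1/p]$. The elements in (2) therefore span, and their number equals the dimension.

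The rest of this section proves (1). Suppose that there is a nontrivial relation. Since $Y\widehat\Lambda=\widehat\Lambda Y$, we may assume that it is nontrivial modulo $Y$. Put
\[
\ell=\log\tau,\qquad V_k=V\otimes\Q_p[\ell]/(\ell^k).
\]
Let $Z_k$ be the $\cE(\Gamma)$-vector space with basis $\ell^az_\eta$, for $0\le a<k$ and all $\eta$. Multiplying the relation by $1,\ell,\dots,\ell^{k-1}$ shows that $\Col_{\underline\ep}\bmod\ell^k$ has a kernel of dimension at least $k$ on $Z_k$.

Write $+$ for the sign $\ep_2$ and $-$ for the other sign. Let $Z_{k,\eta}$ be the span of the $\eta$-eigenvectors $\ell^az_{\eta\omega^{-a}}$, and consider
\[
C_\eta^\pm:Z_{k,\eta}\to\Res_1D(V_k)^\pm,\qquad z\mapsto\Res_1z^\pm.
\]
These maps are triangular for the $\ell$-adic filtration. Their diagonal entries are nonzero by Lemma~\ref{lem:global}, so they are isomorphisms. Let $z=\sum y_\eta$ with $y_\eta\in Z_{k,\eta}$. Translating $\Res_iz^\pm$ by an element of $\Delta$ gives $\sum_\eta\eta(i)^{-1}C_\eta^\pm y_\eta$.

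If $\ep_1=\ep_2$, the kernel is therefore zero, which is a contradiction. If $\ep_1\neq\ep_2$, the kernel consists of those $z$ for which $C_\eta^+y_\eta$ is independent of $\eta$ and $\sum C_\eta^-y_\eta=0$. It has dimension at least $k$, so
\begin{equation}\label{eq:star}
\sum_\eta\Theta_\eta=0\quad\text{for every }k,\qquad\text{where }\Theta_\eta=C^-_\eta(C^+_\eta)^{-1}.
\end{equation}

For a $(\vp,\Gamma)$-module of rank $d$ over $\cE^\dagger$, $\cE$ or $\cR$, the image of $\Res_1$ is free of rank $d$ over $\cE^\dagger(\Gamma)$, $\cE(\Gamma)$ or $\cR(\Gamma)$, compatibly with base change; see \cite[\S V.1]{Co} and \cite[Theorem 3.1.1]{KPX}. The $z_\eta$ are overconvergent. So \eqref{eq:star} is an identity over $\cE^\dagger(\Gamma)$, and it holds over the fraction field of $\cR(\Gamma)$. We may compute it in Berger's module $N_{\rm dR}(V_k)$ \cite{Be02}. This contains $D_{\rm rig}(V_k)$, because the Hodge--Tate weights of $V_k$ are non-negative. We now show that \eqref{eq:star} is impossible.

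\subsection{The case $p\mid m$}
We use only $k=2$. The representation $\Q_p[\ell]/(\ell^2)$ is semistable and not crystalline. Its $D_{\rm st}$ has a basis $d_0,d_1$ with $\vp d_0=d_0$ and $\vp d_1=d_1/p$. After scaling $d_1$, its $N_{\rm dR}$ has the basis $d=d_0+(\log\pi)d_1$ and $d_1$. Thus
\[
\vp d=d-hd_1,\qquad h=(1-\vp/p)\log\pi\in\cR.
\]
Let $\partial=(1+\pi)\,d/d\pi$. We have $\phi_{\partial f}=x\phi_f$ and $\partial h=(1-\vp)\frac{1+\pi}\pi$. Hence $\phi_h(x)=x^{-1}\mathbf 1_{\Z_p^\times}(x)$, and
\begin{equation}\label{eq:cauchy}
\phi_{hF}(x)=\int_{\Z_p\smallsetminus(x+p\Z_p)}\frac{dF(y)}{x-y}\qquad(F\in\cR^+).
\end{equation}
Write
\[
z_\eta=F_\eta d+F'_\eta d_1=F_\eta\,\vp d+p(F'_\eta+hF_\eta)\,\vp d_1.
\]
The equation $\psi z_\eta=z_\eta$ gives
\[
\phi_{F'_\eta}(x)=p\vp^{-1}\Big(\phi_{F'_\eta}(px)+\int_{\Z_p^\times}\frac{dF_\eta(y)}{px-y}\Big).
\]
The integral lies in $\Q_p\langle x\rangle\otimes D$, and $\phi_{F'_\eta}$ is analytic near $0$. By iteration, $\phi_{F'_\eta}\in\Q_p\langle x\rangle\otimes D$.

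Use the $\cR(\Gamma)$-basis $u_0=(1+\pi)\vp d$, $u_1=(1+\pi)\vp d_1$, and omit $v_\pm$ from the notation. Write
\[
C_\eta^\pm(z_\eta)=a_\eta^\pm u_0+b_\eta^\pm u_1,\qquad C_\eta^\pm(\ell z_{\eta\omega^{-1}})=\tilde a_\eta^\pm u_1.
\]
Here $a^\pm_\eta,\tilde a^\pm_\eta\in\cR^+(\Gamma)$. The submodule $\cR^+\vp d\oplus\cR^+\vp d_1$ is stable under $\cR^+(\Gamma)$. Therefore, with $\cdot$ denoting the action of $\cR(\Gamma)$,
\begin{equation}\label{eq:b}
a_\eta^\pm\cdot(1+\pi)=\Res_1F_\eta^\pm,\qquad
b_\eta^\pm\cdot(1+\pi)\equiv p\Res_1(F'_\eta+hF_\eta)^\pm\bmod\cR^+.
\end{equation}
Put $r_\eta=a^-_\eta/a^+_\eta$ and $\tilde r_\eta=\tilde a^-_\eta/\tilde a^+_\eta$. Then \eqref{eq:star} says that
\begin{equation}\label{eq:three}
\sum_\eta r_\eta=\sum_\eta\tilde r_\eta=\sum_\eta\frac{b_\eta^--\tilde r_\eta b_\eta^+}{a_\eta^+}=0.
\end{equation}
Choose a nonzero $a\in\cR^+(\Gamma)$ that clears all denominators, and form the distribution
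\[
F^*=\sum_\eta\Big(\frac a{a_\eta^+}\cdot F_\eta^--\frac{a\tilde r_\eta}{a_\eta^+}\cdot F_\eta^+\Big).
\]
By \eqref{eq:b} and \eqref{eq:three}, its restriction to $1+p\Z_p$ is zero.

Let $\Sigma=\Z_p\smallsetminus(1+p\Z_p)$. An element $\sigma\in\Gamma$ acts on the functions $\phi_f$ by $\phi(x)\mapsto\sigma^{-1}\phi(x/\sigma)$. The transform \eqref{eq:cauchy} commutes with this action, and $\Q_p\langle x\rangle$ is stable under $\cR^+(\Gamma)$. So the last equation in \eqref{eq:three} shows that
\[
x\longmapsto\int_\Sigma\frac{dF^*(y)}{x-y}
\]
agrees on $1+p\Z_p$ with an element of $\Q_p\langle x\rangle$. This function is rigid analytic on $\mathbb P^1\smallsetminus\Sigma$ and vanishes at infinity. The complement of $\Sigma$ in the closed unit disc is connected, so the function extends analytically to $\mathbb P^1$. It is therefore zero. The moments of $F^*$ on discs in $\Sigma$ are residues of polynomial multiples of this function (Morita duality). Hence $F^*=0$.

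Taking $\eta$-components gives $r_\eta=\tilde r_\eta$ for all $\eta$. Now $\ell d$ is a nonzero multiple of $td_1$, and
\begin{equation}\label{eq:t}
\int_{\Z_p^\times}\kappa\,d(tF)=\kappa'(1)\int_{\Z_p^\times}\kappa\chi^{-1}\,dF.
\end{equation}
Thus $\cL_0^-/\cL_0^+$ is invariant under $\kappa\mapsto\kappa\chi^{-1}$. A meromorphic function with this property is constant on each component. This contradicts Lemma~\ref{lem:global}.

\subsection{The case $p\nmid m$}
Now every $V_k$ is crystalline, and we use \eqref{eq:star} for all $k$. Put $u=\ell/t$ and $\lambda=\log_pm$, which is nonzero. Let $\tilde m=(m,m^{1/p},\dots)$. The element $\exp(-u\log[\tilde m])$ is fixed by Galois and by $\vp$, and $\log[\tilde m]\equiv\lambda\bmod\Fil^1B_{\rm dR}$. Using this element as a basis, we obtain
\[
D_{\rm cris}(V_k)=D[u]/(u^k),\qquad\vp(u)=u/p,\qquad\Fil^{-l}\subset e^{\lambda u}\sum_{j=0}^lDu^j.
\]
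By \eqref{eq:plus}, $z=\sum z_\eta$ is a distribution with values in $D\lb u\rb$. For $l\in\Z$, define
\[
\bz_l(\kappa)=u^{-l}\int_{\Z_p^\times}\kappa\chi^l\,dz=u^{-l}\cL_0(\kappa\chi^l)+\cdots.
\]
Let $\Theta(\kappa)$ be the continuous linear map on Laurent series in $u$ that sends $\bz_l^+(\kappa)$ to $\bz_l^-(\kappa)$ for every $l$. Its matrix is triangular, with entries meromorphic in $\kappa$. Since $\ell=tu$, equations \eqref{eq:star} and \eqref{eq:t} give
\begin{equation}\label{eq:star2}
\sum_\eta\Theta(\eta\kappa)=0
\end{equation}
on power series. It holds on Laurent series too, because $\Theta(\kappa\chi^l)=u^l\Theta(\kappa)u^{-l}$.

\emph{Step 1: interpolation conditions.} For $l\ge0$, let $\cF_l=e^{\lambda u/p}\sum_{j=0}^lDu^{-j}$. We claim that
\begin{equation}\label{eq:fil}
\bz_l(\eta)\in\cF_l\quad(\eta\ne1),\qquad(1-p\vp)\bz_l(1)\in(1-\vp)\cF_l.
\end{equation}
For $r\gg0$, the localization $\vp^{-r}z(\zeta_{p^r}e^{t/p^r}-1)$ lies in $\Fil^0$. Since $\psi z=z$, taking traces gives the same for $r=1$. The coefficient of $t^l$ then shows that
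\[
\int_{\Z_p}\zeta_p^xx^l\,dz\in\Q_{p,1}\otimes\vp\Fil^{-l}.
\]
The nontrivial $\Delta$-components give the first assertion. Put $\mu_l=\int_{\Z_p}x^l\,dz$, so that $\int_{p\Z_p}x^l\,dz=p^l\vp\mu_l$. The trace to $\Q_p$ gives $(1-p\vp)u^{-l}\mu_l\in\cF_l$, while $\bz_l(1)=(1-\vp)u^{-l}\mu_l$. This proves \eqref{eq:fil}.

\emph{Step 2: a dimension count.} Let $c$ be the number of zeros of $\cL_0^+$ among all the characters $\eta\chi^l$, counted with multiplicity. It is finite, since these characters lie in an affinoid. Let $\mathcal Z_L\subset D((u))$ be the $u$-adically closed span of the $\bz_l(1)$ with $l\le L$. We claim that
\begin{equation}\label{eq:dim}
\dim(\mathcal Z_L\cap\cF_L)\ge L+1-c\qquad(L\ge0).
\end{equation}
As $\cF_L$ is finite-dimensional, it suffices to prove this modulo $u^{L'}$ for each $L'\ge1$.

Let $\mathfrak O$ be the local ring of the character space at $\kappa=1$, with uniformizer $\varsigma$. Work in the lattice $u^{-L}\mathfrak O\lb u\rb/u^{L'}\mathfrak O\lb u\rb$. Let $J$ be the sublattice of elements whose reduction modulo $\varsigma$ lies in $\cF_L^+$. It has colength $L'-1$. For $\eta\ne1$, let $J_\eta$ be spanned by
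\[
\bz_l^+(\eta\kappa)\quad(0\le l\le L)\qquad\text{and}\qquad\varsigma\,\bz_l^+(\eta\kappa)\quad(-L'<l<0).
\]
Then $J_\eta\subset J$ by \eqref{eq:fil}. Let $J_1$ be the intersection of $J$ with the span of the $\bz_l^+(\kappa)$ for $-L'<l\le L$. Computing triangular determinants shows that $J'=\bigcap_\eta J_\eta$ has colength at most $c$ in $J$.

Let $f\in J'$. For $\eta\ne1$, the element $\Theta(\eta\kappa)f$ is integral and reduces into $\cF_L^-$, by \eqref{eq:fil}. By \eqref{eq:star2}, the same holds for $\Theta(\kappa)f$. Since $f\in J_1$, the reduction of $fv_++\Theta(\kappa)f\,v_-$ lies in $\mathcal Z_L\cap\cF_L$ modulo $u^{L'}$. The image of $J'$ in $\cF_L^+$ has codimension at most $c$. This proves \eqref{eq:dim}.

\emph{Step 3: Pad\'e approximation.} The span $\mathcal Z'_L$ of $\bz_0(1),\dots,\bz_L(1)$ also has dimension at least $L+1-c$. Since $\lambda\ne0$, the sum $\cF_L+\vp\cF_L$ is direct. It follows that $(1-p\vp)\cF_L\cap(1-\vp)\cF_L=0$. As $1-p\vp$ is bijective on $D((u))$, equation \eqref{eq:fil} gives $\mathcal Z'_L\cap\cF_L=0$.

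Fix $l\ge1$ and take $L=l+2c$. The subspace $\mathcal Z_L'\oplus(\mathcal Z_L\cap\cF_L)$ of $\mathcal Z_L$ has dimension at least $L+l+2$. The subspace $\mathcal Z_{-l}$ has codimension at most $L+l$. So there is a nonzero $f\in\mathcal Z_{-l}$ with
\[
(1-p\vp)f\in(\cF_L\oplus\vp\cF_L)\cap u^lD\lb u\rb.
\]
For a variable $s$ and $j\geq0$, put
\[
P_j(s)=e^{\lambda u/p^2}\,u^j\,{}_1F_1\big(s+j;\,2s+2j;\,(\lambda/p-\lambda/p^2)u\big)\in\Q_p(s)\lb u\rb.
\]
Hermite's formula for the remainder in the diagonal Pad\'e approximation of the exponential says that, for integers $l\geq1$,
\begin{equation}\label{eq:pade}
u^lP_j(l)=\alpha(u^{-1})\,e^{\lambda u/p}+\beta(u^{-1})\,e^{\lambda u/p^2},
\end{equation}
where $\alpha$ and $\beta$ are polynomials of degree exactly $l+j-1$. Hence $\cF_L\oplus\vp\cF_L$ is the tensor product of $D$ with a space having the basis
\[
u^{-j}e^{\lambda u/p}\quad(0\le j\le L),\qquad u^jP_0(j)\quad(1\le j\le L+1).
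\]
These elements have distinct orders at $u=0$. We conclude that
\begin{equation}\label{eq:f}
u^{-l}f=(p^{l-1}-\vp)^{-1}\sum_{j=0}^{2c+1}y_jP_j(l)
\end{equation}
for some $y_j\in D$, not all zero. For large $l$, the map $\Theta(\chi^{-l})$ is defined on power series, and $u^{-l}f$ lies on its graph.

\emph{Step 4: separating $l$ from $p^l$.} Let $\mathcal M$ be the fraction field of $\Q_p\langle s\rangle$. Let $\kappa_s=(\chi\omega^{-1})^{-s}$, and let $q$ be another variable. Consider the linear conditions on $(y_j)\in\mathcal M(q)\otimes D^{2c+2}$ which say that
\begin{equation}\label{eq:graph}
(q-\vp)^{-1}\sum_jy_jP_j(s)\quad\text{lies on the graph of }\Theta(\kappa_s).
\end{equation}
By \eqref{eq:f}, each maximal minor of this system vanishes at $(s,q)=(l,p^{l-1})$ for all large $l$ divisible by $p-1$. After clearing denominators, a minor is a polynomial in $q$ over $\Q_p\langle s\rangle$. Let $l\to\infty$ along a sequence converging to an arbitrary point of $\Z_p$. This shows that the constant coefficient is zero. Dividing by $q$ and repeating, we see that the minor is zero.

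So \eqref{eq:graph} has a nonzero solution $y_j=\sum_ry_{r,j}q^r$ that is polynomial in $q$. Expand it in powers of $q^{-1}$. The coefficients of $q^{-1}$ and $q^{-2}$ are
\[
f_*=\sum_{r,j}\vp^r\big(y_{r,j}P_j(s)\big)\qquad\text{and}\qquad\vp f_*.
\]
Both lie on the graph of $\Theta(\kappa_s)$. If $f_*\ne0$, they have the same order in $u$, so their leading coefficients are proportional. Then $\vp$ has an eigenvector in $\mathcal M\otimes D$. This is impossible, because $-1/p$ has odd Gauss valuation and so is not a square in $\mathcal M$. Thus $f_*=0$.

However, the series $\vp^rP_j(s)$ are linearly independent over $\mathcal M$. It is enough to check this at $s=1$, where \eqref{eq:pade} applies. If $r$ is the least index occurring in a relation, then $e^{\lambda u/p^{r+1}}$ appears only in the terms with that index. Its coefficients in these terms have distinct degrees, so the relation is trivial. Hence all $y_{r,j}$ vanish. This contradiction completes the proof of Theorem~\ref{thm:mixed}.\qed

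\section{Construction of signed resolvents}

\subsection{Resolvents at finite level}
Fix $N$ large enough for the estimates of \S2 and for the coordinates of the $z_\eta$. From now on, $R_s$ and $\bD^\dagger$ refer to this $N$. We also fix a small rational number $\delta>0$, depending only on $p$. The constants in $O(\delta)$ depend only on $p$.

Let $n$ be large. Choose $y$ in the open unit disc such that $\AH(y)$ is a primitive $p^n$-th root of unity. Normalize the valuation $\val$ on $\C_p$ by $\val(y)=1$, so that $\val(p)=p^{n-1}(p-1)>N$. We also use $\val$ for sup norms and operator norms.

Let $W$ be the $\C_p$-algebra of functions on the $\Gamma$-orbit of $y$. It is a $G_K$-stable direct factor of $\rho_n\otimes\C_p$, of dimension $p^{n-1}$, and $\rho_n\otimes\C_p=\operatorname{Ind}_K^\Q W$. It is defined over $\Q_{p,n}$, and its cohomology is understood by extension of scalars. Give $W$ the quotient norm from the disc $\val(Y-y)\ge5/4$. On this disc $\val(\gamma Y-Y)\ge p$. Hence on $W$ we have
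\begin{equation}\label{eq:W}
\val(Y/y-1)\ge\tfrac14,\qquad\val(\gamma-1)\ge p-\tfrac54\ge s_0+\tfrac14.
\end{equation}

Let $\bD_W$ be the image of $W\otimes\bD^\dagger$ in $D(V\otimes W)$. Its elements have coordinates that are $W$-valued analytic functions on $0<\val(\pi)<s_0$. On the circle $\val(\pi)=s$, a series has valuation at least its weight $w_s$.

\begin{lemma}\label{lem:symbol}
Consider either the $w_s$-completion of $\bD^\dagger[1/Y]$ or the completion of $\bD_W$ on the circle $\val(\pi)=s$. Up to an operator of strictly smaller norm, $\gamma_i-1$ is multiplication by
\begin{enumerate}
\item $i\pi$, of weight $s$, if $i\ne0$ and $0<s<s_0$;
\item $c_0\pi M$, of weight $2s_0-s$, if $i=0$ and $s_0-2\delta\le s<s_0$.
\end{enumerate}
In particular, $\gamma_i-1$ is invertible in these cases.
\end{lemma}
\begin{proof}
In coordinates, $\gamma_i-1=\big((1+\pi)^ig_\ep-1\big)+(1+\pi)^ig_\ep(\gamma-1)$. By \eqref{eq:w2} and \eqref{eq:W}, the second term raises weights by at least $\min((p-1)s,s_0+\frac14)$. By \eqref{eq:g} and \eqref{eq:w1}, the first term is $\pi(i+\nu(M))$, up to weight $s+s/(2s_0)$. Finally, $w_s(M)>0$.
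\end{proof}

Let $\check\bD$ be the $\vp$-module dual to $\bD$, with dual basis $\check e_0,\check e_1$, and let $\check\bD^\dagger$ be the $R_{s_0}$-span of this basis. Put $\{f,f'\}=\res\langle f,f'\rangle$ and $\psi'_i=\psi\circ(1+\pi)^i$. Since $\res\circ\psi=\res$, we have
\begin{equation}\label{eq:adj}
\{(1+\pi)^i\vp f,f'\}=\{f,\psi_i'f'\},\qquad\{f,f'\}=\sum_{i=0}^{p-1}\{\psi_if,\psi'_if'\}.
\end{equation}

\begin{definition}
For $f\in\bD_W$, $f'\in\check\bD^\dagger$ and a scalar variable $X$, put
\[
B_i(f,f')=\sum_{k\in\Z}\{(\gamma_i-1)^{-k-1}f,f'\}X^k=\Iin_i(f,f')-\Iout_i(f,f'),
\]
where $\Iin_i$ is the sum of the terms with $k\ge0$.
\end{definition}

Each of $\Iin_i$ and $\Iout_i$ equals $\{(\gamma_i-1-X)^{-1}f,f'\}$, computed on a suitable circle. For $\Iin_i$ we use a circle where the weight in Lemma~\ref{lem:symbol} is less than $\val(X)$. For $\Iout_i$ we use one where it is greater. The series therefore converge in the following ranges:
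\[
\begin{array}{c|cc}
&\Iin_i&\Iout_i\\\hline
i\ne0&\val(X)>0&\val(X)<s_0\\
i=0&\val(X)>s_0&\val(X)<s_0+2\delta.
\end{array}
\]
Define
\[
A(f,f')=\sum_{i=0}^{p-1}\Iin_i(\psi_if,\psi'_if')-\Iin_0(f,f'),\qquad
B(f,f')=\sum_{i=1}^{p-1}B_i(\psi_if,\psi'_if').
\]
For $\mathbf w=(w_\eta)\in W^{p-1}$, put $z=\sum w_\eta z_\eta$ and
\[
\mathcal A^\ep(\mathbf w)=\big(A(z^\ep,\psi(\pi^a\check e_{\ep+1}))\big)_{a\in\Z},\qquad
\mathcal B^\ep(\mathbf w)=\big(B(z^\ep,\pi^a\check e_\ep)\big)_{a\in\Z}.
\]
These are linear maps $W^{p-1}\to\prod_aW$. The first depends analytically on $X$ in the disc $\val(X)>s_0$, and the second in the annulus $0<\val(X)<s_0$.

\subsection{Interpolation}
Let $\kappa$ be a character of $\Gamma$ of finite order. Put $X_\kappa=\kappa(\gamma)-1$ and $V_{n,\kappa}=V\otimes W\otimes\kappa^{-1}$. Let $\mathcal N_\kappa\subset W^{p-1}$ be the space of $\mathbf w$ for which $\sum w_\eta z_\eta$ specializes into $H^1_f(\Q_{p,1},V_{n,\kappa})$. We have $\val(X_\kappa)\in p^\Z\cup\{\infty\}$ and $2s_0\in p^\Z$, so
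\begin{equation}\label{eq:gap}
\val(X_\kappa)\ge2s_0\qquad\text{or}\qquad\val(X_\kappa)\le2s_0/p.
\end{equation}

\begin{proposition}\label{prop:interp}
In the first case of \eqref{eq:gap}, $\mathcal A^\ep(X_\kappa)$ kills $\mathcal N_\kappa$ for some $\ep$. In the second case, $\mathcal B^\ep(X_\kappa)$ kills $\mathcal N_\kappa$ for some $\ep$.
\end{proposition}
\begin{proof}
The $(\vp,\Gamma)$-module $\mathbf N=D\otimes D_{\rm rig}(W)$ contains $D_{\rm rig}(V\otimes W)$. It is de Rham with all Hodge--Tate weights zero, so its tangent space is zero. The group $H^1_f(\Q_{p,1},V_{n,\kappa})$ is the image of the Bloch--Kato exponential \cite[Example 3.11]{BK}. This map extends functorially to $(\vp,\Gamma)$-modules \cite[\S2]{Na}. So $H^1_f$ maps to zero in $H^1(\mathbf N(\kappa^{-1}))$. The latter group contains $\mathbf N^{\psi=1}/(\gamma-\kappa(\gamma))$; see \cite[\S2.3]{KPX}. For $\mathbf w\in\mathcal N_\kappa$, we therefore have
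\[
z=(\gamma-1-X_\kappa)b,\qquad b\in\mathbf N^{\psi=1}.
\]
In the basis $v_\ep\otimes\Omega$, the coordinates of $b$ converge on $0<\val(\pi)<s_0$. This follows by iterating $b=\psi b$, since $U^{-1}$ converges on $0<\val(\pi)<s_0/p$.

The zeros of $\lambda_\ep$ lie on the circles $\val(\pi)=p^{n-r}$ with $r\equiv\ep$. In the first case, take $s=s_0-\delta$. The annulus $s/p\le\val(\pi)\le s$ contains only one circle with $\val(\pi)\in p^\Z$. So for one sign $\ep$, the component $b^\ep$ is analytic on this annulus with respect to $e_\ep$. By \eqref{eq:adj},
\[
A(z^\ep,f')(X_\kappa)=\sum_i\{\psi_ib^\ep,\psi_i'f'\}-\{b^\ep,f'\}=0.
\]
In the second case, choose $\ep$ so that $\lambda_{\ep+1}$ has no zero near the circle $\val(\pi)=\val(X_\kappa)$. For $i\ne0$, both $\Iin_i(\psi_iz^\ep,f')$ and $\Iout_i(\psi_iz^\ep,f')$ then take the value $\{\psi_ib^\ep,f'\}$ at $X_\kappa$.
\end{proof}

\subsection{Analytic continuation}
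The next proposition joins the two sides of the circle $\val(X)=s_0$.

\begin{proposition}\label{prop:cont}
For large $n$, there are a smooth connected affinoid curve $\cU$ over $\C_p$, a function $X$ on $\cU$ with $|\val(X)-s_0|\le\delta$, and open annuli $\cU_0,\cU_1\subset\cU$, with the following properties.
\begin{enumerate}
\item $X$ is non-constant, $\val(X)>s_0$ on $\cU_0$, and $\val(X)<s_0$ on $\cU_1$.
\item For $f\in\bD_W$ and $f'\in\check\bD^\dagger$, there is a $W$-valued analytic function $J(f,f')$ on $\cU$ such that
\[
J(f,f')=-B_0(\psi_0f,\psi_0'f')\ \text{ on }\cU_0,\qquad J(f,f')=B_1(\psi_1f,\psi_1'f')\ \text{ on }\cU_1.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $f=f^\ep$.

\emph{Step 1: a basis that crosses the critical circle.} Put $e'=U_1^{-1}\vp(e_{\ep+1})$. It is a multiple of $e_\ep$ by a unit of $R_{s_1}$. Define coordinate vectors $\mathbf f$ and $\tilde{\mathbf f}$ by
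\[
f=\sum_{i=0}^{p-1}(1+\pi)^i\vp(f_i)\,e',\qquad\psi_if=\tilde f_i\,e_{\ep+1}.
\]
By \eqref{eq:w3}, $\mathbf f$ converges on $0<\val(\pi)<ps_1$, a region containing the circle $\val(\pi)=s_0$. We have $\psi\langle f,f'\rangle=\mathbf f\cdot\mathbf f'$, where $f'_i=\psi'_i\langle e',f'\rangle\in R_{ps_1}$. The action of $\gamma$ is $\mathbf f\mapsto\mathbf G\,\gamma(\mathbf f)$, for a matrix $\mathbf G$ over $R_{ps_1}$.

Let $\mathbf U$ be the matrix of multiplication by $U_1$ in the decomposition \eqref{eq:w3}. Then $\mathbf f=\mathbf U\tilde{\mathbf f}$, and $w_{s_0}(\mathbf U^{\pm1})\ge0$ by Proposition~\ref{prop:basis}(1). Moreover,
\[
\mathbf G=\mathbf U\,\diag\big((1+\pi)^ig_{\ep+1}\big)\,\gamma(\mathbf U)^{-1}.
\]
Modulo $p$, the only monomials of weight zero are the powers of $M$. By \eqref{eq:w2} and \eqref{eq:g}, it follows that
\begin{equation}\label{eq:S}
w_{s_0}\big(\mathbf G-1-\pi\mathbf S(M)\big)\ge s_0+\tfrac12,
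\end{equation}
where $\mathbf S\bmod p$ is conjugate over $\F_p\lb M\rb$ to $\diag(i+\nu(M))$.

Since $\mathbf G$ has entries in $R_{ps_1}$ and $w_{ps_1}(M)<0$, the entries of $\mathbf S\bmod p$ are polynomials. We take $\mathbf S$ over $\Z_p[M]$. Modulo $p$, its characteristic polynomial is
\[
Z^p-Z-Q(M),\qquad Q=\nu^p-\nu.
\]
Thus $Q$ is an additive polynomial with linear term $-c_0M$. We lift it monomial by monomial to $\Z_p[M]$.

\emph{Step 2: the curve.} The curve $Z^p-Z=Q(x^2)$ over $\overline\F_p$ is smooth. It is irreducible: otherwise its roots $i+\nu(x^2)$ would be polynomials in $x$, whereas every $c_r$ is a unit.

Consider the affinoid over $\C_p$ given by the same equation and $\val(x)\geq0$. Remove the finitely many residue classes on which $Z(Z-2c_0x^2)$ reduces to zero, except the class of $(x,Z)=(0,0)$. Also remove the open discs $\val(x)>\delta$. What remains is a smooth connected affinoid $\cU$. For $i=0,1$, let $\cU_i$ be the annulus $0<\val(x)<\delta$ in the class of $(0,i)$. There we have $Z\equiv i+\nu(x^2)\bmod p$. On all of $\cU$,
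\[
\val(Z)\le2\delta,\qquad\val(Z-2c_0x^2)\le2\delta.
\]
Choose $\varpi$ with $\varpi^2=y^{2s_0}$, and put
\[
\pi_0=\varpi/x,\qquad X=\pi_0Z.
\]
Then $|\val(X)-s_0|\le\delta$ on $\cU$. We have $\val(X)=s_0+\val(x)$ on $\cU_0$ and $\val(X)=s_0-\val(x)$ on $\cU_1$. This proves (1).

\emph{Step 3: a moving contour.} Choose $\varrho\in\C_p$ with $\val(\varrho)=3\delta$. Put $\pi=\pi_0/h$ with $h=1+\varrho\zeta$, and work over the affinoid $\cU\times\{|\zeta|=1\}$. This is a family of small circles around $\pi_0$, each stable under $\gamma$. By \eqref{eq:W}, $M$ differs from the scalar $x^2h^2$ by an element of valuation at least $\frac14$. On scalar functions, $\gamma-1$ has valuation at least $(p-1)s_0-O(\delta)$. Together with \eqref{eq:W}, \eqref{eq:S} and \eqref{eq:w1}, this gives
\begin{equation}\label{eq:err}
\val\big(\mathbf G\gamma-1-\pi\mathbf S(x^2h^2)\big)\ge s_0+\tfrac14-O(\delta).
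\end{equation}
On the other hand, $X=\pi Zh$, and
\[
\det\big(Zh-\mathbf S(x^2h^2)\big)\equiv(Zh)^p-Zh-Q(x^2h^2)\equiv\varrho\zeta\,(2c_0x^2-Z)\mod(p,\varrho^2).
\]
The right side has valuation at most $5\delta$ at every point, and $\val(\varrho^2)=6\delta$. So $\pi\mathbf S(x^2h^2)-X$ has an inverse of valuation at least $-s_0-5\delta$. By \eqref{eq:err}, the operator $\mathbf G\gamma-1-X$ is invertible. Define $J(f,f')$ to be the residue with respect to $\zeta$ of
\[
\big((\mathbf G\gamma-1-X)^{-1}\mathbf f\big)\cdot\mathbf f'\ \frac{d\pi}{1+\pi}.
\]
It is analytic on $\cU$.

\emph{Step 4: the two ends.} Fix a point of $\cU_i$, where $i\in\{0,1\}$. Then $\val(\pi_0)<s_0$, so $\mathbf U$ converges on the contour and we may use the coordinates $\tilde{\mathbf f}$. Thus $J(f,f')$ is the sum over $0\le j<p$ of the residues on the contour of
\[
\big\langle(\gamma_j-1-X)^{-1}\psi_jf,\ \psi'_jf'\big\rangle\,\frac{d\pi}{1+\pi}.
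\]
Up to an error as in \eqref{eq:err}, the operator $\gamma_j-1-X$ is multiplication by
\[
\pi\big(j+\nu(x^2h^2)-(i+\nu(x^2))h\big).
\]
For $j\ne i$, the bracket has valuation zero on the whole disc $|\zeta|\le1$. The form is then analytic on this disc, and its residue vanishes.

For $j=i$, take a thin annulus around the circle $\val(\pi)=\val(\pi_0)$. On it, the bracket is $h-1$ times a unit of valuation $O(\delta)$. Indeed, its leading part is $1-h$ if $i=1$, and $c_0x^2h(h-1)$ if $i=0$. So $\gamma_i-1-X$ is invertible on the annulus with the disc $|\zeta|<1$ removed. By the residue theorem, $J(f,f')$ is the residue on the outer circle minus the residue on the inner circle. By Lemma~\ref{lem:symbol}, this difference is $\Iin_1-\Iout_1$ if $i=1$, and $\Iout_0-\Iin_0$ if $i=0$. This proves (2).
\end{proof}

\begin{theorem}\label{thm:inj}
For $n\gg0$ and each $\ep$, both $\mathcal A^\ep$ and $\mathcal B^\ep$ have a minor of size $(p-1)\dim W$ that is not identically zero.
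\end{theorem}
\begin{proof}
Let $f''=\pi^a\check e_{\ep+1}$ and $f'=\psi f''$. Note that $z^\ep=\psi z^{\ep+1}$. The function
\[
\sum_{i\ne0}\Iin_i(\psi_iz^\ep,\psi_i'f')+\Iout_0(\psi z^\ep,\psi f')-\Iout_0(z^\ep,f')-J(z^\ep,f')+J(z^{\ep+1},f'')
\]
is analytic on $\cU$. On $\cU_0$ it equals $A(z^\ep,f')$. By \eqref{eq:adj}, applied coefficientwise,
\[
\Iout_0(z^\ep,f')=\sum_{i=0}^{p-1}\Iout_i(\psi_iz^\ep,\psi'_if').
\]
So on $\cU_1$ the function equals
\begin{equation}\label{eq:flip}
B_1(\psi_1z^{\ep+1},\psi_1'f'')+\sum_{i=2}^{p-1}B_i(\psi_iz^\ep,\psi_i'f').
\end{equation}
This is where one sign changes.

Suppose that all maximal minors of $\mathcal A^\ep$ vanish. Since $\cU$ is smooth and connected, so do those of the map given by \eqref{eq:flip}. For $i\neq0$, the operator $\gamma_i-1$ is bijective and topologically nilpotent on $D(T\otimes\W_n)$. Hence $B_i(\cdot,f')$ extends to a continuous $\cE(\Gamma)$-linear map
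\[
(D(V\otimes\rho_n),\gamma_i)\to\cE(\Gamma)\otimes\rho_n,
\]
where $X$ is identified with $\gamma-1$. The vanishing of the minors thus gives a nonzero kernel vector over the field $\cE(\Gamma)\otimes\Q_{p,n}$.

Let $(u_i)$ be the image of this vector under $\Col_{(\ep+1,\ep,\dots,\ep)}$. It is nonzero by Theorem~\ref{thm:mixed}(2). Taking the coefficient of $X^{-1}$ in \eqref{eq:flip} and using \eqref{eq:adj}, we get
\[
\Big\{(1+\pi)\vp u_1+\vp\sum_{i\ge2}(1+\pi)^i\vp u_i,\ \pi^a\check e_{\ep+1}\Big\}=0\qquad\text{for all }a\in\Z.
\]
The first argument is therefore zero. Applying $\psi_1$ and the $\psi_i\psi$ gives $u_i=0$ for all $i$, a contradiction.

For $\mathcal B^\ep$, the same argument applies with the constant sign vector, and no continuation is needed.
\end{proof}

\section{Growth of Selmer coranks}

\subsection{Counting zeros}
We must now bound the number of zeros of a nonzero minor as $n$ varies. Let $\xi=(1+X)\gamma^{-1}-1$, an operator on $W$. For $w\in W$ and $f\in\bD^\dagger$, we have
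\[
(\gamma_i-1-X)\big(\gamma^{-1}(w)f\big)=w\,(\gamma_i-1)f-\xi(w)f.
\]
A telescoping sum gives
\begin{equation}\label{eq:universal}
\Iin_i(wf,f')=\sum_{k\ge0}\{(\gamma_i-1)^{-k-1}f,f'\}\,\xi^k(\gamma^{-1}w).
\end{equation}
The same formula with $k\in\Z$ gives $B_i(wf,f')$. By Lemma~\ref{lem:symbol}, the coefficients on the right are Laurent series in $Y$ that do not depend on $n$.

Let $\theta\in[0,s_0+\delta]$ be rational. Give $aY^i\xi^j$, with $a\in\Z_p$, the weight $w_\theta=N'\ord_p(a)+i+\theta j$. Call a series $\sum_{i,j\in\Z}a_{ij}Y^i\xi^j$ \emph{$\theta$-admissible} if, for some $N'\ge p$ and some $\theta'\in(\theta,p-\frac54)$, the weights $w_\theta$ of its terms are bounded below and their weights $w_{\theta'}$ tend to infinity. For large $n$, such a series defines an endomorphism of $W$ depending analytically on $X$ in the annulus $\theta<\val(X)\le\theta'$. The \emph{degree} of a nowhere vanishing analytic function on an annulus is the exponent of its dominant monomial.

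\begin{lemma}\label{lem:count}
Let $P$ be a matrix with $d$ columns and possibly infinitely many rows. Suppose that its entries are $\theta$-admissible, with common $N'$ and $\theta'$. Suppose also that, for all large $n$, the induced map on $W^d$ has a nonzero maximal minor.

Then there are $d$ rows, an integer $\lambda$ and a number $\theta''>\theta$ with the following property. For all large $n$, the determinant of these rows on $W^d$ has no zero in $\theta<\val(X)\le\theta''$, and it has degree $\lambda p^{n-1}$ there.
\end{lemma}
\begin{proof}
We have $\xi Y-Y\xi=(\gamma^{-1}(Y)-Y)(1+\xi)$. This has weight at least $p$, which exceeds $1+\theta'$ by more than $\frac14$. So interchanging two adjacent letters in a word in $Y^{\pm1},\xi^{\pm1}$ changes it by a convergent sum of words whose weights are larger by at least $\frac14$. By successive approximation, an admissible sum of words can be rewritten as an admissible series. The rewriting is independent of $n$ and does not change $N'$ or $\theta'$. Admissible series therefore define a ring $\mathcal D$ of families of operators. Here two families are identified if they agree for all large $n$.

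Write a nonzero admissible series as $p^ef$ with $f\not\equiv0\bmod p$. Among the terms of $f$ with unit coefficient, let $aY^i\xi^j$ be the one for which $(w_\theta,j)$ is lexicographically least. It exists because $\theta$ is rational and $w_{\theta'}$ is bounded below. After increasing $N'$ and decreasing $\theta'$, we have
\[
f=aY^i\xi^j(1+f_1),\qquad w_\theta(f_1)\ge0,\quad w_{\theta'}(f_1)>0.
\]
So $f$ is a unit of $\mathcal D$. Hence $\mathcal D[1/p]$ is a division ring, and only the zero series gives the zero family. By \eqref{eq:W}, the operators $Y/y-1$ and $\xi/X-1$ have positive valuation. Therefore $\det(f\mid W)$ has no zero on the annulus, and it has degree $jp^{n-1}$.

A linear relation among the columns of $P$ over $\mathcal D[1/p]$ would hold in all rows simultaneously for large $n$, because $N'$ and $\theta'$ are common to the rows. This contradicts the hypothesis. So some $d$ rows form an invertible matrix. Writing it as a product of elementary, permutation and diagonal matrices gives the result.
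\end{proof}

\begin{proposition}\label{prop:N}
We have $\sum_\kappa\dim\mathcal N_\kappa=O(p^n)$ for $n\gg0$, where $\kappa$ runs over all characters of $\Gamma$ of finite order.
\end{proposition}
\begin{proof}
We use \eqref{eq:universal} and Lemma~\ref{lem:symbol}, ignoring the invertible factor $\gamma^{-1}$. The entries of $\mathcal A^\ep$ are $(s_0+\delta)$-admissible, by the estimates on the circle $s=s_0-\delta$. For $\mathcal B^\ep$, the coefficient of $\xi^k$ lies in $\W$ and has weight at least $-ks-O(1)$ for each $s\in(0,s_0)$. Its entries are therefore $\theta$-admissible for every rational $\theta\in[0,s_0)$. In both cases we can take $N'=N$ and the same $\theta'$ for all rows. By Theorem~\ref{thm:inj}, Lemma~\ref{lem:count} applies.

For $\mathcal A^\ep$, we obtain a minor that is analytic on the disc $\val(X)>s_0$ and has degree $O(p^n)$ just inside the circle $\val(X)=s_0+\delta$. It has $O(p^n)$ zeros with $\val(X)\ge2s_0$.

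For $\mathcal B^\ep$, first apply the lemma with $\theta=0$. Then apply it to the chosen square submatrix, with a rational $\theta\in(2s_0/p,s_0)$. The number of zeros between the two annuli is the difference of the two degrees. So this minor has $O(p^n)$ zeros with $0<\val(X)\le2s_0/p$.

By Proposition~\ref{prop:interp}, one of these four minors vanishes at $X_\kappa$ to order at least $\dim\mathcal N_\kappa$. Summing over $\kappa$ completes the proof.
\end{proof}

\subsection{The rank bounds}
Recall that $\rk_p(F)=\dim H^1_f(F,V)$. We write $H^q_S$ for Galois cohomology with ramification restricted to $S$.

\begin{theorem}\label{thm:uniform}
There are constants $C$ and $n_0$ such that $\rk_p(K_rL_n)-\rk_p(K_rL_{n-1})\le Cp^n$ for all $n\ge n_0$ and $r\ge1$.
\end{theorem}
\begin{proof}
By Shapiro's lemma, the difference equals
\begin{equation}\label{eq:shapiro}
\dim H^1_f(K_r,V\otimes\rho_n)=(p-1)\sum_{\kappa^{p^{r-1}}=1}\dim H^1_f(K,V_{n,\kappa}).
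\end{equation}
The field $K$ is totally complex, and $H^0(K,V_{n,\kappa})=0$. The Euler characteristic formula gives
\[
\dim H^1_S(K,V_{n,\kappa})=(p-1)\dim W+\dim H^2_S(K,V_{n,\kappa}).
\]
The specializations of the global classes $\sum w_\eta z_\eta$ span a subspace of dimension $(p-1)\dim W-\dim\mathcal N_\kappa$ in the local quotient $H^1/H^1_f$ at $p$. Hence
\[
\dim H^1_f(K,V_{n,\kappa})\le\dim\mathcal N_\kappa+\dim H^2_S(K,V_{n,\kappa}).
\]
Proposition~\ref{prop:N} bounds the sum of the first terms. Since $H^2_S$ is right exact, the sum of the second terms is at most $\dim_{\Q_p}(\HH^2/\Phi_n(\tau))[1/p]$.

By Lemma~\ref{lem:global}, $\HH^2$ is a quotient of a finite sum of modules $\Lambda/\Lambda p^af$ with $f\not\equiv0\bmod p$. Write $f\equiv Y^bf_0\bmod p$, where $f_0$ has nonzero image in $\Lambda/\mathfrak m=\F_p\lb\gamma-1\rb$. Let $e$ be the order of vanishing of this image. If $\deg\Phi_n>b$, then $f=Y^bf_n$ in $\Lambda/\Phi_n(\tau)$, with $f_n\equiv f_0\bmod Y$. By Nakayama's lemma, $\Lambda/(\Lambda\Phi_n(\tau)+\Lambda f_n)$ is generated by $e$ elements over $\W_n$. As $Y$ is invertible in $\rho_n$, the contribution of $\Lambda/\Lambda p^af$ is at most $e\deg\Phi_n=O(p^n)$.
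\end{proof}

\begin{theorem}\label{thm:main}
We have $\rk_p(L_n)=O(n)$ and $\rk_p(F_n)=O(p^n)$.
\end{theorem}
\begin{proof}
The representation $W$ is induced from $K_n$. So $V_{n,\kappa}\cong V_{n,1}$ whenever $\kappa^{p^{n-1}}=1$. Taking $r=n$ in \eqref{eq:shapiro}, we find that for $n\ge n_0$,
\[
\rk_p(L_n)-\rk_p(L_{n-1})=\dim H^1_f(K,V_{n,1})\le\frac{Cp}{p-1}.
\]
This proves the first assertion.

For the second, we have $\rk_p(F_n)=\sum_{j=0}^n\dim H^1_f(K_n,V\otimes\rho_j)$. By Theorem~\ref{thm:uniform}, the terms with $j\ge n_0$ contribute at most $\sum_{j\le n}Cp^j=O(p^n)$. For each of the finitely many $j<n_0$, the module $\HH^2/\Phi_j(\tau)$ is finitely generated over $\Z_p\lb\Gamma\rb$. The Euler characteristic formula then gives $\dim H^1_S(K_n,V\otimes\rho_j)=O(p^n)$.
\end{proof}

\end{document}
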